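\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\age}{Age}
\DeclareMathOperator{\fac}{Fac}

\title[Minimal prime ages of binary structures]{Minimal prime ages of binary structures, ladders and words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study hereditary classes of finite binary relational structures through their prime members. Such a class is \emph{minimal prime} if it is minimal, under inclusion, among those having infinitely many prime members. Oudrar, Pouzet and Zaguia determined the minimal prime classes of graphs. We determine them for every finite binary signature. Each one is the age of a \emph{ladder}, made of two infinite rows and at most two further vertices, or the age of the structure coded by a uniformly recurrent word. We find all coincidences among these ages and count those of the first kind. In place of the eleven ages of graphs, there are $7$ for tournaments, $77$ for oriented graphs and $329$ for loopless digraphs.

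The classification comes from a Ramsey-type theorem which is new even for graphs: every infinite prime binary structure embeds a ladder or the structure coded by an infinite word. This settles a conjecture of the same authors on infinite prime graphs. We also solve their four problems on minimal prime binary structures, and decide which minimal prime ages have finitely many bounds.
\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

The subject of this paper is the place of prime structures in hereditary classes of finite binary structures. A class with finitely many primes is built from them by substitution and is well understood. The next classes to look at are the \emph{minimal prime} ones, introduced by Oudrar \cite{oudrar}: they have infinitely many prime members, and none of their proper hereditary subclasses does. They are well-quasi-ordered ages, and every hereditary class with infinitely many primes includes one of them \cite{oudrar,OPZ}.

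Oudrar, Pouzet and Zaguia \cite{OPZ} found all minimal prime classes of graphs. There are eleven ages of almost multichainable graphs, and the ages of the graphs $G_\mu$ coded by uniformly recurrent $0$-$1$ words. They deduced descriptions for posets and bichains. Their proof rests on the list of unavoidable subgraphs of large finite prime graphs due to Chudnovsky, Kim, Oum and Seymour \cite{CKOS}. Lists of this kind are also known for permutations \cite{BHV,BRV} and for tournaments \cite{kim}. The classification for tournaments, and for binary structures in general, is left open in \cite{OPZ}.

Less was known about infinite prime structures. Pouzet and Zaguia \cite{PZ} found the unavoidable subgraphs of infinite prime graphs with no infinite clique. Malliaris and Terry \cite{MT} treated all infinite prime graphs, but two of the outcomes of their theorem provide only arbitrarily large finite subgraphs. A fully infinite statement is Conjecture~1 of \cite{OPZ}.\footnote{Statements of \cite{OPZ} and \cite{PZ} are numbered as in the arXiv versions.}

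We prove such a statement for all binary structures of finite signature (Theorem~\ref{thm:unavoidable}). The proof does not use any of the lists above. From it we obtain the minimal prime ages in every finite binary signature (Theorem~\ref{thm:main}), with their coincidences (Theorem~\ref{thm:equal}) and the exact number of almost multichainable ones (Theorem~\ref{thm:count}). Problems 1 to 4 of \cite{OPZ} receive the following answers, in that order (Theorems~\ref{thm:labels} and~\ref{thm:structures}).
\begin{enumerate}[$(1)$]
\item Every minimal prime age is better-quasi-ordered.
\item Its kernel has at most two elements, and in each signature only finitely many minimal prime ages are exhaustible.
\item A countably infinite minimal prime structure has a minimal prime age. This fails without countability.
\item A minimal prime age which stays well-quasi-ordered after adding two constants is the age of an almost multichainable structure.
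\end{enumerate}
We also extend to every signature the results of \cite{OPZ} on bounds (Theorem~\ref{thm:bounds}) and the decidability results of \cite{BRV,BCJO} (Corollary~\ref{cor:finite}).

Several ingredients have earlier sources. Ladders are coloured versions of the uniform graphs used in \cite{PZ}. The structures coded by words generalize the chains of \cite{CKOS}, the proper pin sequences of \cite{BHV} and the graphs $G_\mu$, which go back to Sobrani (see \cite{OPZ}). Our lemmas about them follow those of \cite{OPZ}. Obtaining chains as shortest paths in an auxiliary digraph is an idea of \cite[Proposition~2.1]{CKOS}. The extraction of two rows by Ramsey's theorem occurs in \cite{PZ,CKOS}, and the last step of our main proof resembles \cite[Proposition~5.1]{CKOS}. The new point is to define the auxiliary digraph from a suitably chosen ultrafilter and to examine its distance levels. This yields the two rows and the extra vertices together, inside the given infinite structure, with no case analysis on the colours.

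\section{Organisation of the paper}

Section~\ref{sec:prereq} fixes the terminology and lists the results we quote. Section~\ref{sec:results} defines the two families of structures and states the theorems. Their modules are examined in Section~\ref{sec:modules}. Theorems~\ref{thm:unavoidable} and~\ref{thm:main} are proved in Sections~\ref{sec:unavoidable} and~\ref{sec:main}. Section~\ref{sec:embeddings} deals with embeddings, Section~\ref{sec:count} with enumeration, Sections~\ref{sec:labels} and~\ref{sec:bounds} with labels and bounds, and Section~\ref{sec:structures} with minimal prime structures.

\section{Prerequisites}\label{sec:prereq}

\subsection{Binary structures}
A \emph{palette} consists of two finite nonempty sets $\Lambda$ and $\Sigma$ of \emph{colours} and an involution $\gamma\mapsto\gamma^*$ of $\Sigma$. A colour $\gamma\in\Sigma$ is \emph{symmetric} if $\gamma^*=\gamma$. A \emph{structure} is a pair $R=(V,c)$ where $c(x,x)\in\Lambda$ for $x\in V$, and $c(x,y)=c(y,x)^*\in\Sigma$ for distinct $x,y\in V$.

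A set with finitely many unary and binary relations is such a structure: let $c(x,x)$ record which relations hold at $x$, and let $c(x,y)$ record which binary relations hold at $(x,y)$ and at $(y,x)$. Conversely, each colour can be regarded as a relation. These translations preserve embeddings and modules. Graphs correspond to $|\Lambda|=1$ and two symmetric colours, and tournaments to $|\Lambda|=1$ and two colours exchanged by $*$. \emph{We fix a palette with $|\Sigma|\geq2$}; with one colour there is no prime structure on more than two vertices.

Restrictions are induced, and finite structures are taken up to isomorphism. Two structures are \emph{equimorphic} if each embeds in the other. The class of finite restrictions of $R$ is its \emph{age}, $\age(R)$. A class is \emph{hereditary} if it is closed under restriction. Its \emph{bounds} are the minimal finite structures outside it. The \emph{kernel} $\ker(R)$ is the set of vertices whose deletion changes the age. Its cardinality depends only on $\age(R)$ (\cite{pouzettr}, see \cite[Section~4.3]{OPZ}), and the age is \emph{exhaustible} when the kernel is nonempty.

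\subsection{Modules}
A vertex $z\notin\{x,y\}$ \emph{separates} $x$ and $y$ if $c(x,z)\neq c(y,z)$. A \emph{module} is a set containing every vertex that separates two of its elements. The structure is \emph{prime} if $V$ is the only possible module with more than one element. We use the following standard facts freely. Intersections of modules are modules, and so are unions of modules with a common vertex. The modules of the restriction to a module $W$ are the modules included in $W$. If $M$ and $M'$ are disjoint modules, then $c$ is constant on $M\times M'$.

\begin{theorem}[Schmerl and Trotter {\cite[Theorem~5.9]{ST}}]\label{thm:ST}
A finite prime structure with $n\geq7$ vertices has a prime restriction with $n-2$ vertices.
\end{theorem}

The next lemma is contained in \cite[Theorems 14 and 18]{OPZ}.

\begin{lemma}\label{lem:limit}
A hereditary class with infinitely many primes includes the age of an infinite prime structure.
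\end{lemma}
\begin{proof}
There are finitely many structures of each size. So Theorem~\ref{thm:ST} and K\H{o}nig's lemma give a strictly increasing sequence of primes in the class. Its union is prime, since a nontrivial module would have a nontrivial trace on some term.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $X$ be a set of at least three vertices of $R$. If every module with two elements in $X$ includes $X$, then some prime restriction of $R$ includes $X$.
\end{lemma}
\begin{proof}
Replace $R$ by its restriction to the least module including $X$. Then a module is proper exactly when it has at most one element in $X$. For a vertex $x$, let $M_x$ be the union of the proper modules containing $x$. This module is proper; otherwise the union of two proper modules containing $x$ would be a module with exactly two elements in $X$. So the sets $M_x$ are maximal proper modules and form a partition. Choose a transversal $T\supseteq X$ of this partition. If $N$ is a module of $R_{\restriction T}$ with $|N|\geq2$, then $\bigcup_{x\in N}M_x$ is a module of $R$. By maximality it is the whole domain, whence $N=T$.
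\end{proof}

\subsection{Well-quasi-order}
We write w.q.o.\ and b.q.o.\ for well- and better-quasi-ordered. Both properties pass to finite products, to order-preserving images, and to finite sequences with Higman's ordering \cite{higman,milner}. A class is \emph{hereditarily w.q.o.}\ if it stays w.q.o.\ when the vertices are labelled in an arbitrary w.q.o. It is \emph{$n^-$-w.q.o.}\ if it stays w.q.o.\ when $n$ vertices are named by constants. The former property implies the latter.

A structure is \emph{almost multichainable} if its domain is a disjoint union $K\cup(C\times E)$, with $K$ and $E$ finite and $C$ linearly ordered, such that every increasing partial injection of $C$, acting identically on $K$ and $E$, gives an isomorphism between restrictions.

\begin{theorem}[Pouzet \cite{pouzet72,pouzet06}; see {\cite[Section~4.5]{OPZ}}]\label{thm:multi}
The age of an almost multichainable structure is hereditarily w.q.o., is b.q.o., and has finitely many bounds.
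\end{theorem}

\subsection{Words}
A \emph{word} is a map $\mu$ from an interval of $\ZZ$ to a finite alphabet, and $\fac(\mu)$ is the set of its finite factors. We put $\NN^*=\{0,-1,-2,\dots\}$. A word on $\NN$ is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors. Two such words with infinitely many common factors therefore have the same factors. It is classical that for every infinite word $\mu$ there is a uniformly recurrent $\nu$ with $\fac(\nu)\subseteq\fac(\mu)$, and that uniformly recurrent words on two letters have $2^{\aleph_0}$ different sets of factors.

\begin{theorem}\label{thm:words}
Let $\mu$ be uniformly recurrent.
\begin{enumerate}[$(1)$]
\item $\fac(\mu)$ is b.q.o.\ by the factor order \textup{(\cite{pouzettr,CP}, see \cite[Remark~5]{OPZ})}.
\item If $\fac(\mu)$ is w.q.o.\ by the suffix order, then $\mu$ is periodic \textup{\cite[Theorem~7]{OPZ}}.
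\end{enumerate}
\end{theorem}

\section{Minimal prime ages of binary structures}\label{sec:results}

\subsection{Structures associated to words}
From now on, words are over the alphabet
\[
\Gamma=\{(\varepsilon,\alpha,\beta)\in\Lambda\times\Sigma\times\Sigma:\alpha\neq\beta\}.
\]

\begin{definition}
Let $\mu$ be a word on $I$, with letters $\mu_j=(\varepsilon_j,\alpha_j,\beta_j)$. The structure $R_\mu$ has domain $I$ and colours
\[
c(j,j)=\varepsilon_j,\qquad c(j-1,j)=\beta_j,\qquad c(i,j)=\alpha_j\quad\text{for } i\leq j-2.
\]
We call $\alpha_j$ the \emph{far colour} at $j$. The word is \emph{flat} if its far colour is constant.
\end{definition}

For graphs, $\Gamma$ has two letters and $R_\mu$ is the graph $G_\mu$ of \cite{OPZ}, apart from an extra first vertex used there.

A flat word can be read backwards. If $w=w_0\dots w_n$ has constant far colour $\alpha$, let $w^r$ be the word whose letters are $(\varepsilon_{j-1},\alpha^*,\beta_j^*)$ for $j=n,n-1,\dots,1$. Then $R_{w^r}$ is isomorphic to $R_{w_0\dots w_{n-1}}$. Let $\mu$ be flat and uniformly recurrent. The words $w^r$, for nonempty $w\in\fac(\mu)$, form an infinite set closed under factors, in which each member occurs in all long members. So they are the factors of a uniformly recurrent word, which we denote by $\mu^r$. We have $\age(R_{\mu^r})=\age(R_\mu)$, and $\mu^r$ is periodic if $\mu$ is.

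\subsection{Ladders}
Consider a structure whose domain is the disjoint union of a finite set $K$ and two \emph{rows} $\{a_i:i\in\NN\}$ and $\{b_i:i\in\NN\}$ of distinct vertices. The pairs $\{a_i,b_i\}$ are its \emph{columns}. It is \emph{uniform over $K$} if, for $x,y\in\{a,b\}$ and $w\in K$, the colours
\[
c(x_i,x_i),\qquad \rho:=c(a_i,b_i),\qquad m(x,y):=c(x_i,y_j)\ \ (i<j),\qquad c(w,x):=c(w,x_i)
\]
do not depend on the indices. We put $c(x,w)=c(w,x)^*$, $\lambda=m(a,b)$ and $\lambda'=m(b,a)^*$. Thus
\begin{equation}\label{eq:rows}
c(a_i,b_j)=\lambda,\ \rho,\ \lambda'\quad\text{according as}\quad i<j,\ i=j,\ i>j.
\end{equation}
The map $m$ is \emph{degenerate} if $m(x,y)$ is a function of $x$ alone or of $y$ alone; this includes the constant maps. A vertex $w\in K$
\begin{itemize}
\item \emph{splits} if $c(w,a)\neq c(w,b)$;
\item is \emph{initial} if $c(w,y)=m(x,y)$ for all $x,y\in\{a,b\}$;
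\item is \emph{final} if $c(x,w)=m(x,y)$ for all $x,y\in\{a,b\}$.
\end{itemize}

\begin{definition}\label{def:ladder}
A \emph{ladder} is a structure, uniform over a set $K$, which has one of the two \emph{forms}
\[
\text{(M)}\quad\lambda=\lambda'\neq\rho,\qquad\qquad\text{(H)}\quad\lambda=\rho\neq\lambda',
\]
and one of the following three \emph{types}.
\begin{enumerate}
\item[$(0)$] $K=\emptyset$ and $m$ is not degenerate.
\item[$(1)$] $K=\{z\}$, $m$ is degenerate, and $z$ splits and is neither initial nor final.
\item[$(2)$] $K=\{z,u\}$, $z$ splits and is initial or final, and $c(u,a)=c(u,b)\neq c(u,z)$.
\end{enumerate}
\end{definition}

The rows are joined as in a matching in form (M), and as in a half-graph in form (H). In form (H) we order them by $a_0<b_0<a_1<b_1<\cdots$; then $c(x_i,y_j)=m(x,y)$ whenever $x_i<y_j$. In type 2, the map $m$ is degenerate and not constant.

A ladder is described by a finite list of colours, and we identify ladders with the same list. So there are finitely many ladders. All are almost multichainable. We write $L[n]$ for the restriction of a ladder $L$ to $K$ and the first $n$ columns. Any $n$ columns give a copy of it.

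Two operations act on ladders. The \emph{swap} $L^\sigma$ exchanges the roles of the rows. It has the same set $K$, and its $i$-th column is $(b_i,a_i)$ in form (M) and $(b_i,a_{i+1})$ in form (H). The \emph{reversal} $L^\tau$ is obtained by replacing $m(x,y)$ with $m(y,x)^*$ and, in form (H) only, $\rho$ with $\lambda'$; the other colours are kept. These are commuting involutions which preserve form and type. They have the following properties.
\begin{enumerate}
\item[(S)] $L$ embeds in $L^\sigma$ by a map which fixes $K$, exchanges the rows and is increasing on each.
\item[(R)] Each $L[n]$ embeds in $L^\tau$ by a map which fixes $K$, preserves the rows and is decreasing on each.
\end{enumerate}
For (S), observe that $L^{\sigma\sigma}$ is a restriction of $L^\sigma$. For (R), send $a_i$ to $a_{n-i}$, and send $b_i$ to $b_{n-i}$ in form (M) and to $b_{n-1-i}$ in form (H).

\subsection{Unavoidable prime structures}

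\begin{theorem}\label{thm:unavoidable}
Every infinite prime structure embeds a ladder, or a structure $R_\mu$ where $\mu$ is a word on $\NN$ or on $\NN^*$. Conversely, each of these structures has an infinite prime restriction.
\end{theorem}

\subsection{A complete characterization of minimal prime ages}

\begin{theorem}\label{thm:main}
The minimal prime classes of finite structures are exactly the ages of the ladders and the ages of the structures $R_\mu$ with $\mu$ uniformly recurrent.
\end{theorem}

Being minimal prime does not depend on an ambient class. So the minimal prime classes of ordered graphs, say, or of sets with $d$ linear orders, are the members of this list which consist of such structures. The next result describes the repetitions in the list.

\begin{theorem}\label{thm:equal}
Let $L,L'$ be ladders and let $\mu,\nu$ be uniformly recurrent words.
\begin{enumerate}[$(1)$]
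\item $\age(L)=\age(L')$ if and only if $L'\in\{L,L^\sigma,L^\tau,L^{\sigma\tau}\}$. Moreover, $L$ embeds in $L'$ if and only if $L'\in\{L,L^\sigma\}$.
\item $\age(R_\mu)=\age(R_\nu)$ if and only if either $\fac(\nu)=\fac(\mu)$, or $\mu$ is flat and $\fac(\nu)=\fac(\mu^r)$.
\item $\age(L)\neq\age(R_\mu)$.
\end{enumerate}
\end{theorem}

In particular, words give $2^{\aleph_0}$ minimal prime ages over every palette with $|\Sigma|\geq 2$. To count the others, let $\ell=|\Lambda|$ and $q=|\Sigma|$, let $s$ be the number of symmetric colours, and put
\[
t=q-s,\qquad A=t+s(q-1),\qquad B=q(q-1)+t(q-2).
\]

\begin{theorem}\label{thm:count}
The number $N_k$ of ages of ladders of type $k$ is given by
\begin{align*}
4N_0&=\ell^2\bigl(2q^3(q-1)-A-2B+s(sq-1)(q-1)\bigr)+\ell\bigl(t(q-1)+s(s-1)(3q-2)\bigr),\\
4N_1&=\ell^3\bigl(q(q-1)(A+s(q-1))+2B(q^2-q-1)\bigr),\\
2N_2&=\ell^4Bq(q-1).
\end{align*}
\end{theorem}

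Some values are listed below. The first line recovers the eleven ages of \cite{OPZ}, five of which are exhaustible.
\[
\begin{array}{l|c|rrr|r}
&(\ell,q,s)&N_0&N_1&N_2&\text{total}\\ \hline
\text{graphs}&(1,2,2)&6&3&2&11\\
\text{tournaments}&(1,2,0)&3&2&2&7\\
\text{oriented graphs}&(1,3,1)&24&29&24&77\\
\text{loopless digraphs}&(1,4,2)&103&130&96&329\\
\text{one binary relation}&(2,4,2)&399&1040&1536&2975
\end{array}
\]

\begin{corollary}\label{cor:finite}
\begin{enumerate}[$(1)$]
\item For every $n$, every sufficiently large finite prime structure embeds $L[n]$ for some ladder $L$, or $R_w$ for some word $w$ of length $n$.
\item Given a palette and a finite set $\mathcal B$ of finite structures, one can decide whether infinitely many finite prime structures embed no member of $\mathcal B$.
\end{enumerate}
\end{corollary}

\subsection{Labels, kernels and bounds}

\begin{theorem}\label{thm:labels}
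Let $\mathcal C=\age(R)$ be minimal prime.
\begin{enumerate}[$(1)$]
\item $\mathcal C$ is b.q.o.
\item If $\mathcal C$ is the age of a ladder of type $k$, then $|\ker(R)|=k$. Otherwise $\ker(R)=\emptyset$. Hence exactly $N_1+N_2$ minimal prime ages are exhaustible.
\item The following are equivalent: $\mathcal C$ is the age of a ladder; $\mathcal C$ is the age of an almost multichainable structure; $\mathcal C$ is hereditarily w.q.o.; $\mathcal C$ is $2^-$-w.q.o.
\item If $\mathcal C=\age(R_\mu)$ with $\mu$ uniformly recurrent, then $\mathcal C$ is $1^-$-w.q.o.\ exactly when $\mu$ is periodic.
\end{enumerate}
\end{theorem}

The age of a ladder has finitely many bounds by Theorem~\ref{thm:multi}. For the other ages we have the following.

\begin{theorem}\label{thm:bounds}
Let $\mu$ be uniformly recurrent. Then $\age(R_\mu)$ has infinitely many bounds if and only if $\mu$ is not periodic, or $\mu$ is flat with a symmetric far colour.
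\end{theorem}

\subsection{Minimal prime structures}
Following \cite{PZ,OPZ}, an infinite prime structure is \emph{minimal prime} if it embeds in each of its prime restrictions of the same cardinality.

\begin{theorem}\label{thm:structures}
A countably infinite prime structure is minimal prime if and only if it is equimorphic to a ladder, or to $R_\mu$ for a periodic word $\mu$ on $\NN$ or $\NN^*$. In that case its age is minimal prime.
\end{theorem}

In \cite[Section~5]{PZ}, Pouzet and Zaguia exhibit fourteen countable graphs which are almost multichainable and minimal prime, none embedding in another. In their notation, these are $G_0,G_1,G_3,G_4$, their complements, and $G_c(C)$, $G_{ab}(C)$, $\overline{G}_{ab}(C)$ for $C\in\{\omega,\omega^*\}$.

\begin{corollary}\label{cor:graphs}
Every infinite prime graph embeds one of these fourteen graphs, or a graph $G_\mu$ with $\mu$ a $0$-$1$ word on $\NN$ or $\NN^*$. None of the fourteen can be omitted.
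\end{corollary}

So Conjecture~1 of \cite{OPZ} is true, provided that the graphs named there are taken together with their complements and with both orders $\omega$ and $\omega^*$ on the indices. This proviso is necessary.

\section{Modules in $R_\mu$ and in ladders}\label{sec:modules}

\begin{lemma}\label{lem:wordprime}
Let $\mu$ be a word on $I$ and let $X=\{j\in I: j-2\in I,\ j+1\in I\}$.
\begin{enumerate}[$(1)$]
\item If $|X|\geq3$, some prime restriction of $R_\mu$ includes $X$.
\item The domain $P$ of a prime restriction of $R_\mu$ becomes an interval when its least element, if any, is deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We apply Lemma~\ref{lem:hull}. Let a module $M$ contain two elements $i<j$ of $X$. For $h\geq j$, the vertex $h+1$ separates $i$ and $h$. So $M$ contains all elements of $I$ from $j$ on. Suppose that $X\not\subseteq M$, and let $k-1$ be the largest element of $I\setminus M$. Then $k,k+1\in M$ and $k-3\in I$. As $k-1$ does not separate $k$ and $k+1$, we have $\alpha_{k+1}=\beta_k\neq\alpha_k$. Hence $k-2$ and $k-3$ separate $k$ and $k+1$, and belong to $M$. But $k-1$ separates $k-2$ and $k-3$, a contradiction.

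(2) Otherwise there are $i<j<k$ in $P$ with $j+1\notin P$. Then $\{h\in P:h\leq j\}$ is a nontrivial module of the restriction.
\end{proof}

\begin{lemma}\label{lem:ladderprime}
Let $L$ be a ladder and $n\geq4$. Then $L[n]$ has a prime restriction with at least $n-1$ vertices, and $L$ has an infinite prime restriction.
\end{lemma}
\begin{proof}
Working in $L[n]$ or in $L$, we apply Lemma~\ref{lem:hull} to the set $X$ of vertices $a_h$ with $h\geq1$. Let a module $M$ contain $a_i$ and $a_j$, where $i<j$. Since $\rho\neq\lambda'$, the vertex $b_i$ separates them, so $b_i\in M$. If present, $z$ separates $a_i$ and $b_i$, and $u$ separates $z$ and $a_i$. Thus $M$ includes $Z=K\cup\{a_i,b_i\}$.

There is $y\in\{a,b\}$ such that every $y_h$ with $h>i$ separates two elements of $Z$. Indeed, otherwise $m$ would be degenerate in type 0, the vertex $z$ would be initial in type 1, and $u$ would split in type 2. In the same way, with ``final'' for ``initial'', there is $x\in\{a,b\}$ such that every $x_h$ with $h<i$ separates two elements of $Z$. All these $y_h$ and $x_h$ lie in $M$.

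Consequently, for each $a_h\in X$, either $a_h\in M$ or $b_{h-1},b_h\in M$. In the second case $a_h\in M$ as well, because it separates $b_{h-1}$ and $b_h$.
\end{proof}

\begin{lemma}\label{lem:laddermin}
Let $P$ be the domain of a prime restriction of a ladder $L$, with $|P|\geq4n+4$ and $n\geq1$. Then $P$ includes $K$ and at least $n$ vertices of each row, and $L[n]$ embeds in $L_{\restriction P}$. If $P$ is infinite, then $L$ embeds in $L_{\restriction P}$.
\end{lemma}
\begin{proof}
The set $P'=P\setminus K$ meets at least three columns. Suppose that $K\neq\emptyset$, so that $m$ is degenerate. If $m(x,y)$ is a function of $y$, let $J$ be the part of $P'$ in the first two columns it meets. Otherwise let $J$ be $P'$ without the first column it meets. In both cases $J$ is a nontrivial module of $L_{\restriction P'}$. If $z\notin P$, then $J$ is a module of $L_{\restriction P}$, since $u$, if present, does not split. So $z\in P$. If $L$ has type 2 and $u\notin P$, then $J\cup\{z\}$ is a nontrivial module of $L_{\restriction P}$, since $z$ is initial in the first case and final in the second. Hence $K\subseteq P$.

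In form (H), two consecutive elements of $P'$ from the same row would form a module of $L_{\restriction P}$. So $P'$ alternates between the rows, and the conclusions follow.

In form (M), suppose that exactly $k<\infty$ columns are included in $P$. Take two consecutive elements of the trace of $P$ on one row. If neither lies in one of these $k$ columns, they form a module of $L_{\restriction P}$. So each row has at most $2k+1$ elements in $P$, and $|P|\leq4k+4$. Therefore $P$ includes at least $n$ columns, and infinitely many if it is infinite.
\end{proof}

\section{A proof of Theorem~\ref{thm:unavoidable}}\label{sec:unavoidable}

The converse part follows from Lemmas~\ref{lem:wordprime} and~\ref{lem:ladderprime}. Let $R=(V,c)$ be infinite and prime. To a map $\varphi:V\to\Sigma$ we associate the digraph $D_\varphi$ on $V$ defined by
\[
x\to y\quad\Longleftrightarrow\quad x\neq y\ \text{ and }\ c(x,y)\neq\varphi(y).
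\]
A \emph{sink} is a vertex with no out-neighbour.

\begin{lemma}\label{lem:digraph}
\begin{enumerate}[$(1)$]
\item $D_\varphi$ has at most one sink. From a vertex which is not a sink there is a directed path to every vertex.
\item Let $(x_j)_{j\in I}$ be distinct vertices indexed by an interval of $\ZZ$. Suppose that, for $i<j$, we have $x_i\to x_j$ exactly when $i=j-1$. Then $R$ embeds $R_\mu$ for some word $\mu$ on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If no arc leaves a set $M$, then $c(x,y)=\varphi(y)$ for all $x\in M$ and $y\notin M$, so $M$ is a module. Apply this to a pair of sinks, and to the set of vertices reachable from a given vertex.

(2) Take $\mu_j=(c(x_j,x_j),\varphi(x_j),c(x_{j-1},x_j))$. If $j=\min I$, use any colour other than $\varphi(x_j)$ as the third entry.
\end{proof}

Assume that $R$ embeds no $R_\mu$ with $\mu$ on $\NN$ or $\NN^*$. We shall find a ladder.

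\begin{claim}\label{claim:pair}
There are two vertices $v,v'$ separated by infinitely many vertices.
\end{claim}
\begin{proof}
Fix $v$, and take $\psi:V\to\Sigma$ with $\psi(y)=c(v,y)$ for $y\neq v$. Then $v$ is the sink of $D_\psi$, so any $x_0\neq v$ reaches all vertices. If all out-degrees were finite, K\H{o}nig's lemma would give a path $x_0\to x_1\to\cdots$ with $x_j$ at distance $j$ from $x_0$. Lemma~\ref{lem:digraph}(2) excludes this. So some $v'$ has infinitely many out-neighbours. Each of them, except possibly $v$, separates $v$ and $v'$.
\end{proof}

Choose a nonprincipal ultrafilter $\mathcal U$ on $V$ containing the set of vertices which separate $v$ and $v'$. For $y\in V$, let $\varphi(y)$ be the unique colour such that
\[
\{x\neq y:c(x,y)=\varphi(y)\}\in\mathcal U.
\]
Then $\varphi(v)\neq\varphi(v')$. From now on, arcs are those of $D_\varphi$. By construction,
\begin{equation}\label{eq:small}
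\text{the set of in-neighbours of a vertex never belongs to }\mathcal U.
\end{equation}

Let $V'$ be $V$ without the sink, if there is one. The map $\varphi$ is not constant on $V'$. This is clear if $V'=V$. If $x$ is a sink, then $\varphi(y)=c(x,y)$ for $y\in V'$, and the assertion holds because $V'$ is not a module. By Lemma~\ref{lem:digraph}(1), the digraph induced on $V'$ is strongly connected. Taking a closed walk through two vertices with different values of $\varphi$, we get a finite set $V_0\subseteq V'$ such that
\begin{equation}\label{eq:root}
V_0\text{ induces a strongly connected digraph, and $\varphi$ is not constant on }V_0.
\end{equation}

Let $V_n$ be the set of vertices from which a shortest directed path to $V_0$ has length $n$. These sets partition $V'$, and no arc goes from $V_{n'}$ to $V_n$ when $n'\geq n+2$. Call $n$ \emph{covered} if there is a finite set $Y_n\subseteq V_n$ in which every vertex of $V_{n+1}$ has an out-neighbour. Since $V_0$ is finite, $0$ is covered.

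\begin{claim}
Some $n$ is not covered.
\end{claim}
\begin{proof}
Suppose that all are covered. By \eqref{eq:small}, no $V_n$ belongs to $\mathcal U$. As $V'\in\mathcal U$, infinitely many $V_n$ are nonempty, and hence all are. So the finite sets $Y_n$ are nonempty, and each vertex of $Y_{n+1}$ has an out-neighbour in $Y_n$. By K\H{o}nig's lemma there are vertices $x_{-n}\in Y_n$ with $\cdots\to x_{-2}\to x_{-1}\to x_0$. Lemma~\ref{lem:digraph}(2) applies with $I=\NN^*$, contrary to our assumption.
\end{proof}

Let $n\geq1$ be the least integer which is not covered. Choose recursively a vertex $a_i\in V_{n+1}$ with no out-neighbour among $b_0,\dots,b_{i-1}$, and then an out-neighbour $b_i\in V_n$ of $a_i$. All these vertices are distinct, and
\begin{equation}\label{eq:rung}
c(a_i,b_i)\neq\varphi(b_i)=c(a_j,b_i)\qquad\text{for } i<j.
\end{equation}
Since $n-1$ is covered, we may pass to a subsequence in which all the $b_i$ have a common out-neighbour $z_0\in V_{n-1}$. Let $S$ consist of $V_0$ and the vertices of a shortest directed path from $z_0$ to $V_0$. This is a finite subset of $V_0\cup\dots\cup V_{n-1}$, so no arc goes from an $a_i$ to $S$.

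By Ramsey's theorem, after passing to a further subsequence, the restriction of $R$ to $S$ and the two rows is uniform over $S$. By \eqref{eq:rung} we have $\rho\neq\lambda'$. If $\lambda=\lambda'$, the rows have form (M). If not, take $(a_{2i},b_{2i+1})$ as the new $i$-th column. This keeps $m$ and replaces $\rho$ by $\lambda$, so the rows have form (H). In both cases
\begin{equation}\label{eq:S}
c(a,w)=\varphi(w)\ \text{ for all }w\in S,\qquad\text{and}\qquad c(b,z_0)\neq\varphi(z_0).
\end{equation}
In particular, $z_0$ splits.

If $m$ is not degenerate, the rows form a ladder of type 0. If $m$ is degenerate and some splitting vertex of $S$ is neither initial nor final, we get a ladder of type 1. So assume that every splitting vertex of $S$ is initial or final.

An initial splitting vertex makes $m(x,y)$ a nonconstant function of $y$, and a final one makes it a nonconstant function of $x$. Hence the splitting vertices are all initial or all final. They therefore share the same value of $c(a,w)$, which is $\varphi(w)$ by \eqref{eq:S}. By \eqref{eq:root}, some vertex of $V_0$ does not split, and it can be reached from $z_0$ by a directed path inside $S$. This path has an arc $z\to u$ such that $z$ splits and $u$ does not. Then
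\[
c(z,u)\neq\varphi(u)=c(a,u)=c(b,u).
\]
Thus $z$, $u$ and the two rows form a ladder of type 2. \hfill$\Box$

\section{A proof of Theorem~\ref{thm:main} and of Corollary~\ref{cor:finite}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The age of a ladder $L$ has infinitely many primes by Lemma~\ref{lem:ladderprime}. By Lemma~\ref{lem:laddermin}, a hereditary subclass with infinitely many primes contains every $L[n]$. So $\age(L)$ is minimal prime.

Let $\mu$ be uniformly recurrent. By Lemma~\ref{lem:wordprime}, $\age(R_\mu)$ has infinitely many primes, and a hereditary subclass with infinitely many primes contains $R_w$ for arbitrarily long $w\in\fac(\mu)$. By uniform recurrence it contains $R_w$ for all $w\in\fac(\mu)$. So $\age(R_\mu)$ is minimal prime.

Now let $\mathcal C$ be any hereditary class with infinitely many primes. By Lemma~\ref{lem:limit} and Theorem~\ref{thm:unavoidable}, it includes the age of a ladder or of some $R_\mu$ with $\mu$ infinite. In the second case we may replace $\mu$ by a uniformly recurrent word whose factors are factors of $\mu$. So $\mathcal C$ includes one of the listed ages, and equals it if $\mathcal C$ is minimal prime.
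\end{proof}

A finite subset of $\NN$ is the union of its maximal intervals, which we call \emph{blocks}. The restriction of $R_\mu$ to it depends only on the factors $w_1,\dots,w_k$ read on the successive blocks. We denote it by $R(w_1,\dots,w_k)$. If $\mu$ is uniformly recurrent, every factor occurs infinitely often, so
\begin{equation}\label{eq:blocks}
\age(R_\mu)=\{R(w_1,\dots,w_k):k\geq0,\ w_1,\dots,w_k\in\fac(\mu)\}.
\end{equation}

The following periodic approximation is used in a similar way in \cite{OPZ,BCJO}.

\begin{lemma}\label{lem:periodic}
Let $\mu$ be uniformly recurrent and $n\geq1$. There is a periodic word $\nu$ on $\NN$ such that every member of $\age(R_\nu)$ with at most $n$ vertices belongs to $\age(R_\mu)$.
\end{lemma}
\begin{proof}
Take a factor $vwv$ of $\mu$ with $|v|=n$, and let $\nu=vwvw\cdots$. Every factor of $\nu$ of length at most $n$ is a factor of $vwv$. Apply \eqref{eq:blocks}.
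\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
(1) The finite structures embedding none of these form a hereditary class which includes none of the ages of Theorem~\ref{thm:main}. By the proof of that theorem, it has finitely many primes.

(2) Run two procedures in parallel. The first looks for $n\geq7$ such that no prime with $n$ or $n+1$ vertices avoids $\mathcal B$. By Theorem~\ref{thm:ST}, it stops exactly when the answer is negative. The second looks for a ladder, or a structure $R_\nu$ with $\nu$ periodic, which avoids $\mathcal B$. Each test is finite: an $n$-vertex restriction of $L$ embeds in $L[n]$, and those of $R_\nu$ are given by \eqref{eq:blocks}. By the proof of Theorem~\ref{thm:main} and Lemma~\ref{lem:periodic}, this procedure stops exactly when the answer is positive.
\end{proof}

\section{Embeddings: a proof of Theorem~\ref{thm:equal}}\label{sec:embeddings}

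\subsection{Embeddings between ladders}
We prove (1). Both conditions are sufficient, by (S) and (R).

Suppose that $\age(L)=\age(L')$, and let $K'$ be the set of extra vertices of $L'$. Fix $n\geq17$. Embed $L[N]$ in $L'$ for a large $N$, and discard the columns whose image meets $K'$. By the pigeonhole principle and the extraction of a monotone subsequence, we obtain an embedding $f$ of $L[n]$ in $L'$ which sends each row into a row and is monotone on the row $a$.

By Lemma~\ref{lem:ladderprime}, the image of $f$ has a prime restriction with at least $16$ vertices. By Lemma~\ref{lem:laddermin}, it includes $K'$ and three vertices of each row of $L'$. Since $|K|\leq2$, the two rows of $L[n]$ go to different rows. Also $K'\subseteq f(K)$. Exchanging $L$ and $L'$ gives $|K|=|K'|$, so $f(K)=K'$. Using (S) and (R), we replace $L'$ by one of its four transforms so that $f$ preserves the names of the rows and is increasing on the row $a$. We show that now $L=L'$.

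Let $1\leq j\leq n-3$. By \eqref{eq:rows}, the sequence $(c(a_i,b_j))_{i<n}$ consists of $j$ terms $\lambda$, one term $\rho$, and $n-1-j$ terms $\lambda'$. Compare this with \eqref{eq:rows} in $L'$, applied to the vertices $f(a_i)$ and $f(b_j)$.
\begin{itemize}
\item If $L$ has form (M), the sequence has three constant runs. So $L'$ has form (M), with the same $\lambda$ and $\rho$, and $f(a_j),f(b_j)$ lie in one column.
\item If $L$ has form (H), the sequence has two runs, each of length at least two. So $L'$ has form (H), with the same $\lambda$ and $\lambda'$, and $f(a_j)<f(b_j)<f(a_{j+1})$.
\end{itemize}
In both cases $f(b_1)$ precedes $f(b_2)$. Hence $m(a,a)$ and $m(b,b)$ also agree in the two ladders. Finally, $f$ sends $z$ to $z$ and $u$ to $u$ when they exist, because only $z$ splits. So the remaining colours agree, and $L=L'$.

If $L$ embeds in $L'$, their ages are equal by Theorem~\ref{thm:main}. Starting from this embedding, we can choose $f$ increasing on the row $a$, since every infinite sequence of distinct natural numbers has an increasing subsequence. Then (R) is not needed, and $L'\in\{L,L^\sigma\}$. \hfill$\Box$

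\subsection{Embeddings between structures associated to words}

\begin{lemma}\label{lem:back}
Let $\mu$ be a word on $I$ and let $f$ embed $R_\mu$ in $R_\nu$. Let $k\in I$ satisfy $f(i)<f(k)$ for all $i<k$ in $I$. Then, for every $j\leq k$ with $j-3\in I$,
\[
f(j-1)=f(j)-1\qquad\text{and}\qquad\nu_{f(j)}=\mu_j.
\]
\end{lemma}
\begin{proof}
Suppose that $k-3\in I$. The colours from $k-3,k-2,k-1$ to $k$ are $\alpha_k,\alpha_k,\beta_k$. In $R_\nu$, the vertex $f(k)-1$ is the only one below $f(k)$ whose colour to $f(k)$ is not the far colour at $f(k)$. So that far colour is $\alpha_k$, and we get $f(k-1)=f(k)-1$ and $\nu_{f(k)}=\mu_k$. Now $k-1$ satisfies the hypothesis made on $k$, and we continue downwards.
\end{proof}

\begin{corollary}\label{cor:two}
If $\mu$ is infinite, then $\age(R_\mu)$ is not $2^-$-w.q.o.
\end{corollary}
\begin{proof}
For each $n\geq3$, take a factor $w$ of length $n+1$, indexed by $\{0,\dots,n\}$, and name the vertices $2$ and $n$ of $R_w$. By Lemma~\ref{lem:back}, an embedding which preserves the constants preserves their difference. So these structures form an antichain.
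\end{proof}

With Theorem~\ref{thm:multi}, this proves (3) of Theorem~\ref{thm:equal}.

\begin{proof}[Proof of $(2)$ of Theorem~\ref{thm:equal}]
The condition is clearly sufficient. Suppose that the ages are equal. Let $w=w_0\dots w_n$ be a factor of $\mu$, with far colours $\alpha_0,\dots,\alpha_n$. Let $f$ embed $R_w$ in $R_\nu$, and let $f(k)$ be its largest value. Then:
\begin{enumerate}[$(a)$]
\item for all $j\neq k$ but at most one, $c(j,k)$ is the far colour of $\nu$ at $f(k)$;
\item if $k=n$, then $w_3\dots w_n\in\fac(\nu)$;
\item if $k<n$, then $\alpha_j=\alpha_n^*$ for $3\leq j\leq k-1$.
\end{enumerate}
Item $(a)$ is clear, and $(b)$ follows from Lemma~\ref{lem:back}. For $(c)$ we may assume $k\geq4$. By the same lemma, $f$ maps $\{2,\dots,k\}$ increasingly onto an interval ending at $f(k)$, so $f(n)<f(2)$. For $3\leq j\leq k-1$, the colour $c(n,j)$ is then the far colour of $\nu$ at $f(j)$, which is $\alpha_j$. On the other hand $c(j,n)=\alpha_n$, since $j\leq n-2$.

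\smallskip\noindent\textbf{Case 1:} one of the two words, say $\mu$, is not flat.
There is $p$ such that any $p$ consecutive letters of $\mu$ show two far colours. Since $c(j,k)=\alpha_j^*$ for $j\geq k+2$, item $(a)$ gives $n-k-1<2p$. If $k<n$, item $(c)$ gives $k-3<p$. So $k=n$ when $n$ is large. By $(b)$, the two words have infinitely many common factors, whence $\fac(\mu)=\fac(\nu)$.

\smallskip
Now let both words be flat, with far colours $\alpha$ and $\alpha'$. Among $n+1$ vertices of $R_\nu$, at most $n$ pairs have a colour other than $\alpha'$ and $(\alpha')^*$. Taking $n$ large, we get $\alpha'\in\{\alpha,\alpha^*\}$.

\smallskip\noindent\textbf{Case 2:} $\alpha\neq\alpha^*$.
Replacing $\mu$ by $\mu^r$ if necessary, we may assume that $\alpha'=\alpha$. Item $(a)$ gives $k\geq n-2$. For $n\geq6$, item $(c)$ then forces $k=n$. We conclude as in Case 1.

\smallskip\noindent\textbf{Case 3:} $\alpha=\alpha^*$.
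In both structures, the pairs not coloured $\alpha$ are exactly the consecutive ones. So $f$ is a monotone map onto an interval. If it is increasing, then $w_1\dots w_n\in\fac(\nu)$. If it is decreasing, then $w^r\in\fac(\nu)$. One of these happens for infinitely many $n$, so $\fac(\nu)$ is $\fac(\mu)$ or $\fac(\mu^r)$.
\end{proof}

\section{A proof of Theorem~\ref{thm:count}}\label{sec:count}

By Theorem~\ref{thm:equal}, we must count the orbits of the group $\{1,\sigma,\tau,\sigma\tau\}$ on ladders. Their number is the average number of fixed points.

Call \emph{frame} a pair $(m,\rho)$ of form (M) or (H). A map $m$ gives one frame if $\lambda\neq\lambda'$, and $q-1$ frames if $\lambda=\lambda'$. So there are $2q^3(q-1)$ frames. For a constant $m$, we have $\lambda=\lambda'$ exactly when its value is symmetric; this gives $A$ frames. If $m(x,y)=\gamma_y$ with $\gamma_a\neq\gamma_b$, then $\lambda=\lambda'$ exactly when $\gamma_b=\gamma_a^*$. This happens for $t$ of the $q(q-1)$ choices, and we get $B$ frames. The nonconstant functions of $x$ give another $B$ frames.

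\smallskip\noindent\textbf{Type 0.}
There are $\ell^2(2q^3(q-1)-A-2B)$ ladders. Under each of the three sets of conditions below, a degenerate $m$ is constant, so only constant maps have to be removed.
\begin{itemize}
\item A ladder is fixed by $\tau$ when $m(a,a)$ and $m(b,b)$ are symmetric and $\lambda=\lambda'$. There are $\ell^2(s^2q-s)(q-1)$ of these.
\item It is fixed by $\sigma$ when the rows have the same vertex colour, $m(a,a)=m(b,b)$, $m(a,b)=m(b,a)$ and, in form (M), $\rho$ is symmetric. There are $\ell t(q-1)$ of form (H) and $\ell s(s-1)(q-1)$ of form (M).
\item It is fixed by $\sigma\tau$ when the rows have the same vertex colour, $m(b,b)=m(a,a)^*$, and $\lambda,\lambda',\rho$ are symmetric. There are $\ell s(s-1)q$ of form (H) and $\ell s(s-1)(q-1)$ of form (M).
\end{itemize}
Adding these numbers gives the formula for $4N_0$.

\smallskip\noindent\textbf{Types 1 and 2.}
Since $z$ splits, $\sigma$ and $\sigma\tau$ have no fixed point. The reversal exchanges functions of $x$ with functions of $y$, so it fixes a ladder exactly when $m$ is constant with a symmetric value. With $m$ constant there are $\ell^3Aq(q-1)$ ladders, all of type 1, and $\tau$ fixes $\ell^3s(q-1)\cdot q(q-1)$ of them. For each of the other $2B$ degenerate frames, exactly one of the $q(q-1)$ pairs $(c(z,a),c(z,b))$ of distinct colours makes $z$ initial or final. This gives $2B\ell^3(q^2-q-1)$ ladders of type 1. As there are $q(q-1)$ choices for $(c(u,a),c(u,z))$, it gives $2B\ell^4q(q-1)$ ladders of type 2. The formulas for $N_1$ and $N_2$ follow. \hfill$\Box$

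\section{A proof of Theorem~\ref{thm:labels}}\label{sec:labels}

By Theorem~\ref{thm:main}, $\mathcal C$ is $\age(L)$ for a ladder $L$, or $\age(R_\mu)$ for a uniformly recurrent $\mu$. Given this, (1) and (4) are obtained as for graphs in \cite{OPZ}.

(1) For ladders, use Theorem~\ref{thm:multi}. For words, the map $(w_1,\dots,w_k)\mapsto R(w_1,\dots,w_k)$ is order preserving for Higman's ordering of sequences of factors. Apply \eqref{eq:blocks} and Theorem~\ref{thm:words}(1).

(2) It suffices to find the kernels of $L$ and $R_\mu$. Deleting a vertex from a row of $L$ leaves a copy of $L$. Deleting a vertex of $K$ leaves no prime with eight or more vertices, by Lemma~\ref{lem:laddermin}. So $\ker(L)=K$. Every tail of $\mu$ has the same factors as $\mu$, so $\ker(R_\mu)=\emptyset$.

(3) Each property implies the next, by Theorem~\ref{thm:multi} for the second implication. The last implies the first by Corollary~\ref{cor:two}.

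(4) Suppose that $\mathcal C$ is $1^-$-w.q.o. Extend each nonempty factor $w$ to a factor $\widehat w$ by adding three letters on the left, and name the last vertex of $R_{\widehat w}$. By Lemma~\ref{lem:back}, an embedding of $R_{\widehat v}$ in $R_{\widehat w}$ which preserves the constant makes $v$ a suffix of $w$. So the suffix order on $\fac(\mu)$ is w.q.o., and $\mu$ is periodic by Theorem~\ref{thm:words}(2).

Conversely, let $\mu$ have period $p$. Describe a finite restriction of $R_\mu$ with a named vertex $j$ by the following data: the residue of $j$ modulo $p$; the numbers of vertices to the left and to the right of $j$ in its block; and the sequences of factors read on the earlier blocks and on the later blocks. Order the residues by equality, the numbers as usual, and the sequences by Higman's ordering. The product is w.q.o., and the map from the data to the structure preserves the order. \hfill$\Box$

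\section{Bounds: a proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

Let $\mathcal C=\age(R_\mu)$.

\subsection{Infinitely many bounds}
Suppose that all bounds of $\mathcal C$ have at most $n$ vertices, and take $\nu$ as in Lemma~\ref{lem:periodic}. No bound of $\mathcal C$ embeds in $R_\nu$, so $\age(R_\nu)\subseteq\mathcal C$. By Theorem~\ref{thm:main} the two ages are equal, and by Theorem~\ref{thm:equal}(2) the word $\mu$ is periodic. Hence a nonperiodic $\mu$ gives infinitely many bounds.

Now let $\mu$ have period $p$ and a constant symmetric far colour $\alpha$. For a multiple $N\geq3$ of $p$, colour $\ZZ/N\ZZ$ by $c(j,j)=\varepsilon_j$, $c(j-1,j)=\beta_j$, and $\alpha$ on all other pairs. The pairs not coloured $\alpha$ form a cycle, so this structure is not in $\mathcal C$. Deleting any vertex leaves some $R_w$ with $w\in\fac(\mu)$. So each of these structures is a bound.

\subsection{Finitely many bounds}
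Let $\mu$ have period $p$, and suppose that it is not flat with a symmetric far colour. By Theorem~\ref{thm:labels}, $\mathcal C$ is $1^-$-w.q.o. The \emph{defect} of a vertex $x$ in a finite structure is the minimum, over $\gamma\in\Sigma$, of the number of vertices $y\neq x$ with $c(y,x)\neq\gamma$. Every nonempty member of $\mathcal C$ has a vertex of defect at most $1$, namely the last vertex of a copy in $R_\mu$.

We divide the bounds $H$ of $\mathcal C$ with at least seven vertices into three kinds. The first two are handled as in \cite{OPZ}, using the fact that the bounds form an antichain.

\smallskip\noindent\textbf{Case 1:} $H$ has a nontrivial module $M$.
Choose $x\in M$ and let $H_1$ be $H$ without $M\setminus\{x\}$. Both $H_1$ and $H_{\restriction M}$ lie in $\mathcal C$. If $(H_1,x)$ and $H_{\restriction M}$ embed in the corresponding objects for another bound $H'$, then $H$ embeds in $H'$. As $\mathcal C$ is $1^-$-w.q.o., there are finitely many such bounds.

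\smallskip\noindent\textbf{Case 2:} $H$ has a vertex $x$ of defect at most $1$.
Choose $y\neq x$ and $\gamma$ such that $c(v,x)=\gamma$ for all $v\notin\{x,y\}$. Suppose that two such bounds have the same colours $\gamma$, $c(y,x)$ and $c(x,x)$. Then an embedding between the structures $(H-x,y)$ extends to an embedding between the bounds. So there are finitely many of these too.

\smallskip\noindent\textbf{Case 3:} $H$ is prime and all its vertices have defect at least $2$.
Let $N$ be its number of vertices. For each vertex $v$, some $x$ has defect at most $1$ in $H-v$. Then $x$ has defect $2$ in $H$, and $v$ is one of the two vertices whose colour to $x$ is not the majority colour. Hence at least $N/2$ vertices of $H$ have defect $2$.

By Theorem~\ref{thm:ST}, $H$ has a prime restriction on $N-2$ vertices, and this lies in $\mathcal C$. By Lemma~\ref{lem:wordprime}(2), $H$ embeds $R_w$ for a factor $w$ of $\mu$ of length $N-3$. Let $j$ be a vertex of $R_w$ with at least $3p+1$ vertices on each side. Then $i\mapsto c(i,j)$ takes two different values at least three times each. Indeed, if $\mu$ is not flat, this already happens for $i\geq j+2$. If $\mu$ is flat with far colour $\alpha$, the value is $\alpha$ for $i\leq j-2$ and $\alpha^*\neq\alpha$ for $i\geq j+2$. So $j$ has defect at least $3$. Therefore $N/2\leq3+2(3p+1)$, and there are finitely many such bounds. \hfill$\Box$

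\section{A proof of Theorem~\ref{thm:structures} and of Corollary~\ref{cor:graphs}}\label{sec:structures}

\begin{proof}[Proof of Theorem~\ref{thm:structures}]
A ladder embeds in each of its infinite prime restrictions, by Lemma~\ref{lem:laddermin}. So does $R_\mu$ for $\mu$ periodic on $\NN$ or $\NN^*$, since such a restriction includes an infinite interval by Lemma~\ref{lem:wordprime}(2). Hence a prime structure equimorphic to one of these is minimal prime. Its age is minimal prime by Theorem~\ref{thm:main}, as an infinite periodic word has the same factors as a periodic word on $\NN$.

Conversely, let $R$ be countably infinite and minimal prime. By Theorem~\ref{thm:unavoidable}, it embeds a ladder or some $R_\mu$ with $\mu$ on $\NN$ or $\NN^*$. This structure has an infinite prime restriction, so it is equimorphic to $R$. In the case of a word, the same applies to the restriction of $R_\mu$ to any infinite interval.

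If the domain is $\NN$, take an embedding $f$ of $R_\mu$ in itself with all values at least $3$. Infinitely many $k$ satisfy $f(i)<f(k)$ for all $i<k$. By Lemma~\ref{lem:back}, we have $f(j)=j+d$ and $\mu_{j+d}=\mu_j$ for all $j\geq3$, where $d=f(2)-2\geq1$. So $R$ is equimorphic to the structure associated to the periodic word $\mu_3\mu_4\cdots$.

If the domain is $\NN^*$, take an embedding $f$ of $R_\mu$ in itself with negative values, and let $f(k)$ be the largest one. By Lemma~\ref{lem:back}, there is $d$ such that $f(j)=j+d$ and $\mu_{j+d}=\mu_j$ for all $j\leq k$. These values of $f$ exhaust the integers up to $f(k)$. So $k=0$ and $d<0$, and $\mu$ is periodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
For graphs, Section~\ref{sec:count} gives ten ladders of type 0, two of them fixed by $\sigma$, and eight ladders of each of the types 1 and 2, none fixed by $\sigma$. By Theorem~\ref{thm:equal}(1), there are $6+4+4=14$ ladders up to equimorphy. The fourteen graphs of \cite{PZ} embed no infinite $R_\mu$, by Theorem~\ref{thm:multi} and Corollary~\ref{cor:two}. So each is equimorphic to a ladder, by Theorem~\ref{thm:structures}. As none embeds in another, they represent all fourteen classes, and none can be omitted. Theorem~\ref{thm:unavoidable} completes the proof.
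\end{proof}

\begin{remark}
Countability is needed for the last assertion of Theorem~\ref{thm:structures}. This is shown by a routine construction at a singular cardinal, for which we claim no novelty; uncountable minimal prime graphs are discussed in \cite{PZ}. Let $T$ be the tree in which a root has neighbours $r_n$, $n\in\NN$, and each $r_n$ carries $\aleph_n$ pendant paths with two edges. It is prime. A prime restriction of cardinality $\aleph_\omega$ is connected and has no two leaves with a common neighbour. So it contains the root and, for every $k$, infinitely many $r_n$ which keep at least $\aleph_k$ whole pendant paths. It therefore embeds $T$, and $T$ is minimal prime. But $\age(T)$ properly includes the age of the once-subdivided infinite star, which has infinitely many primes.
\end{remark}

\section{Conclusion}

The division found in \cite{OPZ} for graphs, into finitely many almost multichainable ages and a continuum of ages coded by words, holds in every finite binary signature. More colours increase the number of almost multichainable ages, but two rows and two extra vertices always suffice.

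Two questions are not addressed here. Our proof gives no explicit bound in Corollary~\ref{cor:finite}(1), and it would be interesting to know how the threshold depends on $n$ and on the palette. Also, Theorem~\ref{thm:unavoidable} produces countable substructures only. We do not know which substructures of cardinality $\kappa$ are unavoidable in prime structures of uncountable cardinality $\kappa$.

\begin{thebibliography}{99}

\bibitem{BCJO} R.~Brignall, H.~Choi, J.~Jeong and S.~Oum, \emph{Deciding whether there are infinitely many prime graphs with forbidden induced subgraphs}, Discrete Appl. Math. \textbf{257} (2019), 60--66.

\bibitem{BHV} R.~Brignall, S.~Huczynska and V.~Vatter, \emph{Decomposing simple permutations, with enumerative consequences}, Combinatorica \textbf{28} (2008), 385--400.

\bibitem{BRV} R.~Brignall, N.~Ru\v{s}kuc and V.~Vatter, \emph{Simple permutations: decidability and unavoidable substructures}, Theoret. Comput. Sci. \textbf{391} (2008), 150--163.

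\bibitem{CP} R.~Carroy and Y.~Pequignot, \emph{From well to better, the space of ideals}, Fund. Math. \textbf{227} (2014), 247--270.

\bibitem{CKOS} M.~Chudnovsky, R.~Kim, S.~Oum and P.~Seymour, \emph{Unavoidable induced subgraphs in large graphs with no homogeneous sets}, J. Combin. Theory Ser. B \textbf{118} (2016), 1--12.

\bibitem{higman} G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{kim} R.~Kim, \emph{Unavoidable subtournaments in large tournaments with no homogeneous sets}, SIAM J. Discrete Math. \textbf{31} (2017), 714--725.

\bibitem{MT} M.~Malliaris and C.~Terry, \emph{On unavoidable induced subgraphs in large prime graphs}, J. Graph Theory \textbf{88} (2018), 255--270.

\bibitem{milner} E.~C.~Milner, \emph{Basic wqo- and bqo-theory}, in: Graphs and Order (I.~Rival, ed.), Reidel, Dordrecht, 1985, 487--502.

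\bibitem{oudrar} D.~Oudrar, \emph{Sur l'\'enum\'eration de structures discr\`etes, une approche par la th\'eorie des relations}, Th\`ese de doctorat, USTHB, Algiers, 2015.

\bibitem{OPZ} D.~Oudrar, M.~Pouzet and I.~Zaguia, \emph{Minimal prime ages, words and permutation graphs}, Contrib. Discrete Math. \textbf{21}, no.~1, 149--205; arXiv:2206.01557.

\bibitem{pouzet72} M.~Pouzet, \emph{Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{274} (1972), A1677--A1680.

\bibitem{pouzettr} M.~Pouzet, \emph{Sur la th\'eorie des relations}, Th\`ese d'\'Etat, Universit\'e Claude-Bernard, Lyon, 1978.

\bibitem{pouzet06} M.~Pouzet, \emph{The profile of relations}, Glob. J. Pure Appl. Math. \textbf{2} (2006), 237--272.

\bibitem{PZ} M.~Pouzet and I.~Zaguia, \emph{On minimal prime graphs and posets}, Order \textbf{26} (2009), 357--375; arXiv:0812.1276.

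\bibitem{ST} J.~H.~Schmerl and W.~T.~Trotter, \emph{Critically indecomposable partially ordered sets, graphs, tournaments and other binary relational structures}, Discrete Math. \textbf{113} (1993), 191--205.

\end{thebibliography}

\end{document}
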